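\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=3truecm]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Co}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{Tr}

\title[A semiclassical limit uniform in the number of electrons]{The semiclassical limit of Density Functional Theory, uniformly in the number of electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

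\begin{document}

\begin{abstract}
We prove that the Hohenberg--Kohn functional differs from the optimal transport problem with Coulomb cost by an amount of order $\hbar$ per electron, with constants independent of the number of electrons. The upper bound holds for every density of finite kinetic energy, for wave functions as well as for mixed and grand-canonical states. It follows that the energy of the quantum non-uniform electron gas converges to the classical one, which answers a question of Csirik and Laestadius, and that the rate is exactly $\hbar$. We use the marginal-preserving regularization of Bindini and De Pascale, with a radius dictated by the charge that generates the Kantorovich potential.
\end{abstract}

\maketitle

\section{Introduction and preliminary results}

A state of a system of electrons in $\R^3$ with $q\in\{1,2\}$ spin values is a sequence $\Gamma=(\Gamma_n)_{n\ge0}$ of non-negative operators with $\sum_n\tr\Gamma_n=1$, where $\Gamma_n$ acts on the antisymmetric functions of $L^2((\R^3\times\Z_q)^n)$. Its kinetic and interaction energies are
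\[
T(\Gamma)=\sum_n\tr(-\Delta\,\Gamma_n),\qquad V_{ee}(\Gamma)=\sum_n\tr(c\,\Gamma_n),\qquad c(x_1,\dots,x_n)=\sum_{i<j}\frac1{|x_i-x_j|}.
\]
An external potential sees only the single particle density $\rho_\Gamma$. We normalize it so that $N=\int\rho_\Gamma$ is the mean number of electrons, and we always assume $N>0$. If $T(\Gamma)<\infty$, then $\rho_\Gamma$ belongs to
\[
H=\{\rho\ge0 \ : \ \sqrt\rho\in H^1(\R^3)\}.
\]
In Density Functional Theory \cite{Lieb} the ground state problem is thus reduced to the study of
\[
F_\hbar(\rho)=\inf\{\hbar^2T(\Gamma)+V_{ee}(\Gamma)\ :\ \rho_\Gamma=\rho\},\qquad\rho\in H.
\]
We consider three versions of this functional:
\begin{itemize}
\item[(G)] all states are allowed (the grand-canonical functional);
\item[(M)] $N$ is an integer and $\Gamma_n=0$ for $n\ne N$ (Lieb's functional);
\item[(W)] in addition $q=2$ and $\Gamma_N$ is the projection on a wave function (the Hohenberg--Kohn, or Levy--Lieb, functional).
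\end{itemize}

The classical counterpart of $F_\hbar$ is an optimal transport problem \cite{BDG,CFK1,DLN}. A \emph{plan} is a probability measure $P$ on $\X=\bigsqcup_{n\ge0}\R^{3n}$, and its density is the $P$-mean of $\sum_i\delta_{x_i}$. Let $\Pi(\rho)$ be the set of plans with density $\rho$; in the cases (M) and (W) we also require that $P(\R^{3N})=1$. Then
\begin{equation}\label{transport}
\Co(\rho)=\min_{P\in\Pi(\rho)}\int c\,dP .
\end{equation}
Symmetrizing a plan changes neither its density nor its cost, so we do not impose symmetry. Independent particles, or a Poisson process in the case (G), show that
\begin{equation}\label{hartree}
\Co(\rho)\le D(\rho):=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy .
\end{equation}

For a fixed $\rho$ it is known that $F_\hbar(\rho)\to\Co(\rho)$ as $\hbar\to0$. This paper is about extended systems, in which $N\to\infty$ \emph{before} $\hbar\to0$.

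The model case is the non-uniform electron gas of Csirik and Laestadius \cite{CL}, defined in the setting (G) with $q=1$. Let $\zeta\ge0$ be periodic with respect to a lattice, with $\sqrt\zeta\in H^1_{\rm loc}(\R^3)$. Let $\Omega_L=(-L/2,L/2)^3$, and let $\theta_L$ be the convolution of $\one_{\Omega_L}$ with a fixed smooth radial probability density supported in the unit ball. Denote by $\langle\cdot\rangle$ the average over the rotated and translated copies $\zeta'$ of $\zeta$. By \cite[Theorems 3.1 and 3.3]{CL} the limits
\begin{equation}\label{nueg}
e^{\cl}(\zeta)=\lim_{L\to\infty}\frac{\langle(\Co-D)(\one_{\Omega_L}\zeta')\rangle}{L^3},\qquad
e^{\hbar}(\zeta)=\lim_{L\to\infty}\frac{\langle(F_\hbar-D)(\theta_L\zeta')\rangle}{L^3}
\end{equation}
exist. Proposition 3.5 of \cite{CL} states that $\liminf_{\hbar\to0}e^\hbar(\zeta)\ge e^\cl(\zeta)$, and the opposite inequality is posed there as an open problem.

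We solve it by means of two inequalities valid for all densities. The first one involves the Lorentz norms
\[
\norm\rho_{p,1}=\int_0^\infty|\{\rho>t\}|^{1/p}\,dt ,
\]
which are finite for $\rho\in H$ and $p=2,3$.

\begin{thm}\label{upper}
There is a universal constant $K$ such that, in each of the cases {\rm (G), (M), (W)}, for all $\rho\in H$ and $\hbar>0$,
\begin{equation}\label{main}
0\le F_\hbar(\rho)-\Co(\rho)\le\hbar^2\int|\nabla\sqrt\rho|^2+K\Bigl(\hbar N^{1/2}\norm\rho_{2,1}+\hbar^2N^{2/3}\norm\rho_{3,1}\Bigr).
\end{equation}
If $\rho\le M$, the last term is at most $KN(\hbar M^{1/2}+\hbar^2M^{2/3})$.
\end{thm}

For the second one, tile $\R^3$ by a grid of cubes $Q$ of side $R$ and set $N_R=\sum_Q(\int_Q\rho-1)_+$.

\begin{thm}\label{lower}
There is a universal constant $\kappa>0$ such that, in each of the cases {\rm (G), (M), (W)}, for all $\rho\in H$ and $0<\hbar^2\le R$,
\[
F_\hbar(\rho)-\Co(\rho)\ge\kappa\,\frac{\hbar}{R^{3/2}}\,\frac{N_R^2}{N+R^3\int\rho^2}.
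\]
\end{thm}

If $\rho$ is comparable to a constant $M$ on a large cube and carries most of its mass there, take $R$ to be a suitable multiple of $M^{-1/3}$. Both theorems then give $\hbar NM^{1/2}$ as the leading term.

For a periodic function $g$ let $\overline g$ be its mean value, and put $[\zeta]_p=\int_0^\infty\bigl(\,\overline{\one_{\{\zeta>t\}}}\,\bigr)^{1/p}dt$.

\begin{thm}\label{gas}
For every periodic $\zeta\not\equiv0$ with $\sqrt\zeta\in H^1_{\rm loc}(\R^3)$ we have $e^\hbar(\zeta)\to e^\cl(\zeta)$ as $\hbar\to0$. More precisely, there is $\kappa_\zeta>0$ such that, for $0<\hbar\le1$,
\[
\kappa_\zeta\,\hbar\le e^\hbar(\zeta)-e^\cl(\zeta)\le\hbar^2\,\overline{|\nabla\sqrt\zeta|^2}+K\Bigl(\hbar\,\overline\zeta^{\,1/2}[\zeta]_2+\hbar^2\,\overline\zeta^{\,2/3}[\zeta]_3\Bigr)<\infty .
\]
\end{thm}

For a fixed density, the semiclassical limit was obtained for two electrons in \cite{CFK1}, for bosons and for three electrons in \cite{BDP}, and for any number of electrons in \cite{Lewin} (mixed states) and \cite{CFK2} (wave functions). Lewin \cite{Lewin} also proved that the error is $O(\hbar)$. His constant comes from a sum over all pairs of particles and depends on their least distance in an optimal plan, and the bound on this distance in \cite{BCD} deteriorates as $N$ grows. The coefficient of $\hbar$ was predicted in \cite{GVS} to be a zero-point energy. Colombo, Di Marino and Stra \cite{CDS} proved the corresponding lower bound under a $C^2$ assumption on the Kantorovich potential, and the upper bound for two particles on the line. None of these estimates is uniform in $N$. In the thermodynamic limit, convergence without a rate was proved in \cite{LLS} for constant $\zeta$. As pointed out in \cite{CL}, the trial states used there would mollify a non-constant $\zeta$.

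Our main tool is the construction of Bindini and De Pascale \cite{BDP}: mollify a plan, and then recover its density by composing with the reversed kernel. We use it in the fermionic form given by Lewin \cite{Lewin}. The new point is the choice of the radius of the mollifier. A Kantorovich potential is the Coulomb potential of a positive charge $\nu$ of mass at most $N$. We show that the local mass of $\nu$ controls the energy needed to displace \emph{all} the particles of an optimal configuration at once, and we let the radius vary with this local mass. Only the total mass of $\nu$ enters the final estimate.

\begin{rmk}
By scaling, $\hbar\to0$ is also a low density limit. For $\zeta_r=r\,\zeta(r^{1/3}\cdot)$ one has $e^1(\zeta_r)=r^{4/3}e^{\hbar}(\zeta)$ with $\hbar=r^{1/6}$, see \cite{CL}. Hence $e^1(\zeta_r)-r^{4/3}e^\cl(\zeta)$ is exactly of order $r^{3/2}$ as $r\to0$, which is the order predicted by Wigner \cite{Wigner} for the uniform gas. We do not identify the coefficient, and we make no attempt to optimize $K$ and $\kappa$.
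\end{rmk}

The facts on Coulomb potentials and on optimal plans that we need are collected in the next section. From now on $K$ denotes a universal constant that may change from line to line.

\section{Tools: Coulomb potentials and Multimarginal Optimal Transport}

\subsection{Coulomb potentials and basic estimates}

For a finite measure $\mu\ge0$ let $\phi_\mu=\mu*|\cdot|^{-1}$. A configuration $Y\in\X$ is identified with the sum of the Dirac masses at its points. Balls are open unless otherwise stated, and $A_sf(x)$ is the mean of $f$ over $B(x,s)$. By Newton's theorem, wherever $\phi_\mu$ is finite,
\begin{equation}\label{newton}
\phi_\mu-A_s\phi_\mu=G_s*\mu,\qquad G_s(z)=\Bigl(\frac1{|z|}-\frac{3s^2-|z|^2}{2s^3}\Bigr)\one_{\{|z|<s\}} .
\end{equation}
We will use that
\begin{equation}\label{Gs}
G_s\ge0,\qquad G_s(z)\ge\frac5{8s}\quad\text{for }|z|\le\frac s2,\qquad\int G_s=\frac{2\pi}5s^2 .
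\end{equation}

Denote the interaction of two dipoles by
\[
d(x,x';y,y')=\frac1{|x-y|}+\frac1{|x'-y'|}-\frac1{|x'-y|}-\frac1{|x-y'|}.
\]
For $X,X'\in\R^{3n}$ we write $d_{ij}=d(x_i,x_i';x_j,x_j')$, and $X_i$ for $X$ with $x_i$ removed. Whenever all the terms are finite,
\begin{equation}\label{expand}
c(X')-c(X)=\sum_i\bigl(\phi_{X_i}(x_i')-\phi_{X_i}(x_i)\bigr)+\sum_{i<j}d_{ij}.
\end{equation}
The double sum is of long range, but smearing the charges gives a one-sided bound by a single sum.

\begin{lmm}\label{dipoles}
If the balls $B(x_i,r_i)$ are pairwise disjoint and $|x_i'-x_i|\le r_i/2$, then
\[
\sum_{i<j}d_{ij}\le12\sum_i\frac{|x_i'-x_i|^2}{r_i^3}.
\]
\end{lmm}

\begin{proof}
Let $\beta_i$ be the uniform probability density on $B(0,r_i/2)$. Then
\[
\sigma_i:=\beta_i(\cdot-x_i')-\beta_i(\cdot-x_i)=-\operatorname{div}J_i,\qquad J_i=(x_i'-x_i)\int_0^1\beta_i\bigl(\cdot-x_i-t(x_i'-x_i)\bigr)\,dt .
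\]
The field $J_i$ vanishes outside $B(x_i,r_i)$, and $\norm{J_i}_2^2\le6|x_i'-x_i|^2/(\pi r_i^3)$. By Newton's theorem, $d_{ij}$ is the Coulomb interaction of $\sigma_i$ and $\sigma_j$. Since $D(\sigma_i)\ge0$, Plancherel's formula gives
\[
\sum_{i<j}d_{ij}\le D\Bigl(\sum_i\sigma_i\Bigr)\le2\pi\Bigl\lVert\sum_iJ_i\Bigr\rVert_2^2=2\pi\sum_i\norm{J_i}_2^2 .\qedhere
\]
\end{proof}

\begin{lmm}\label{median}
There is a universal $a_0\in(0,1]$ with the following property. If $\omega,\omega'$ are two cubes, possibly equal, of a grid of side $t$, and both lie in a cube of side $R$, then $|d(x,x';y,y')|\ge a_0t^2/R^3$ on at least half of $\omega\times\omega\times\omega'\times\omega'$.
\end{lmm}

\begin{proof}
By scaling we may take $t=1$. Let $v\in\Z^3$ be the difference of the centres. Since $1+|v|\le3R$, it suffices to bound the median of $(1+|v|)^3|d|$ from below, uniformly in $v$.

The function $d$ is analytic and not identically zero on the complement of its singular set, which is connected. Thus $d\ne0$ almost everywhere, and the median is positive for each $v$. As $|v|\to\infty$, Taylor's formula gives, uniformly on the product of the cubes,
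\[
|v|^3d(x,x';y,y')=(x-x')\cdot(I-3\,\hat v\otimes\hat v)(y-y')+o(1),\qquad\hat v=v/|v|.
\]
The bilinear form on the right is non-zero almost everywhere for every unit vector $\hat v$. By compactness of the sphere, the median of its absolute value is bounded from below.
\end{proof}

H\"older's inequality in the variable $t$ gives
\begin{equation}\label{holder}
\norm\rho_{2,1}\le N^{1/4}\norm\rho_{3,1}^{3/4},\qquad\norm\rho_{p,1}\le N^{1/p}\norm\rho_\infty^{1-1/p}.
\end{equation}
The embedding of $H^1(\R^3)$ in the Lorentz space $L^{6,2}$ \cite{Peetre} gives $\norm\rho_{3,1}\le K\int|\nabla\sqrt\rho|^2$. These norms arise as follows.

\begin{lmm}\label{maximal}
Let $\nu\ge0$ have mass at most $N$, and let $\nu^*(x)=\sup_{r>0}r^{-3}\nu(B(x,r))$. Then
\[
\int\rho\,(\nu^*)^{1/2}\le KN^{1/2}\norm\rho_{2,1},\qquad\int\rho\,(\nu^*)^{2/3}\le KN^{2/3}\norm\rho_{3,1}.
\]
\end{lmm}

\begin{proof}
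The Hardy--Littlewood inequality states that $|\{\nu^*>\lambda\}|\le KN/\lambda$. Hence, for $\alpha\in\{\frac12,\frac23\}$ and any measurable set $E$,
\[
\int_E(\nu^*)^\alpha\le\int_0^\infty\alpha\lambda^{\alpha-1}\min\{|E|,KN/\lambda\}\,d\lambda\le KN^\alpha|E|^{1-\alpha}.
\]
Take $E=\{\rho>t\}$ and integrate in $t$.
\end{proof}

\subsection{Optimal plans and the dual charge}

Let $\rho\in H$. Then $\rho\in L^1\cap L^3$, so $D(\rho)<\infty$. The minimum in \eqref{transport} is attained, see \cite{DLN}. Indeed, along a minimizing sequence the number of points in a ball has bounded second moment, while the mean number of points outside a large ball is small. The sequence is therefore tight, the number of points is uniformly integrable, and one concludes by lower semicontinuity of $c$.

Fix an optimal plan $P$. Let $S$ be the set of configurations of finite cost in its support, so that $P(S)=1$.

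In the canonical case, the representation of Kantorovich potentials by a positive dual charge is due to Lelotte \cite{Lelotte}. We need a version that also covers (G). It follows from the classical chain construction of Rockafellar and R\"uschendorf, see \cite[Chapter 5]{Villani}.

\begin{prop}\label{dual}
There is a family $\F$ of functions of the form $\phi_Y+a$, with $Y\in\X$ and $a\ge0$, such that $u=\inf\F$ has the following properties.
\begin{enumerate}
\item[(i)] $u$ is finite everywhere, $u\in L^1(\rho)$, and $u\ge A_su$ everywhere, for all $s>0$.
\item[(ii)] $u=\phi_\nu$ almost everywhere, where $\nu\ge0$ has no atoms and $\nu(\R^3)\le N$.
\item[(iii)] For all $X\in S$, all $i$ and all $y\in\R^3$,
\[
e_i(y):=\phi_{X_i}(y)-\phi_{X_i}(x_i)-u(y)+u(x_i)\ge0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\G$ be the set of pairs $(x_i,X_i)$ with $X\in S$. In the case (G) we introduce a symbol $*$, meaning ``no particle'', we set $\phi_Y(*)=0$, and we add to $\G$ the pairs $(*,X)$ with $X\in S$. We claim that, for $(x^0,Y^0),\dots,(x^m,Y^m)\in\G$ and $x^{m+1}=x^0$,
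\begin{equation}\label{cyclic}
\sum_{k=0}^m\bigl(\phi_{Y^k}(x^{k+1})-\phi_{Y^k}(x^k)\bigr)\ge0 .
\end{equation}
Otherwise the sum stays negative when the $m+1$ configurations vary in small neighbourhoods, each of positive $P$-measure. Remove from $P$ the same small mass in each neighbourhood, couple the removed pieces independently, and put back the configurations $(x^{k+1},Y^k)$ in place of $(x^k,Y^k)$. The new plan is in $\Pi(\rho)$, and it is cheaper because $c(x,Y)=c(Y)+\phi_Y(x)$. This proves \eqref{cyclic}.

Fix $(x^0,Y^0)\in\G$. In the case (G) we take $x^0=*$ and $Y^0\in S$ with at most $N$ points, which is possible because the mean number of points is $N$. Let $\F$ be the family of the functions $f(y)$ obtained from the sum in \eqref{cyclic} by setting $x^{m+1}=y$. Here $m\ge0$ and the pairs $(x^k,Y^k)\in\G$, $1\le k\le m$, are arbitrary, and we discard the functions that are identically $+\infty$. Each $f\in\F$ has the form $\phi_Y+a_f$, and $f(x^0)\ge0$ by \eqref{cyclic}. The function $u=\inf\F$ is upper semicontinuous. Adding one more link to a chain shows that
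\begin{equation}\label{link}
u(y)\le u(x)-\phi_Y(x)+\phi_Y(y)\qquad\text{for }(x,Y)\in\G,\quad x\in\R^3,\quad y\notin Y .
\end{equation}

In the case (G) we have $a_f=f(*)\ge0$, and $\phi_{Y^0}\in\F$. In the other two cases $u(x^0)\ge0$, and $P$-almost every configuration avoids $x^0$. Taking $y=x^0$ in \eqref{link}, we see that $u>-\infty$ $\rho$-almost everywhere. So $u$ is bounded from below on some set $E$ of finite positive measure. Each $Y$ has $N-1$ points, so averaging $u\le\phi_Y+a_f$ over $E$ shows that $\inf_fa_f>-\infty$. We subtract this infimum from all the functions of $\F$.

In all cases, then, $a_f\ge0$ for every $f\in\F$, and there are functions $\phi_Y+a_f\in\F$ with $a_f$ arbitrarily small and at most $N$ points in $Y$. It follows that $u\ge0$, and that the mean of $u$ over the sphere $\{|x|=r\}$ is at most $N/r$.

Since $u\le\phi_{Y^0}+\text{const}$, we have $u\in L^1(\rho)\cap L^1_{\rm loc}$. Given $y$, apply \eqref{link} to a non-empty configuration of $S$ that avoids both $y$ and $Y^0$. This gives $u(y)<\infty$, so $u$ is locally bounded by upper semicontinuity. The inequality $u\ge A_su$ is inherited from the functions of $\F$. This proves (i), and (iii) is \eqref{link}.

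By (i), $-\Delta u=4\pi\nu$ for a measure $\nu\ge0$, which has no atoms because $u$ is locally bounded. By the Riesz decomposition and Liouville's theorem, $u=\phi_\nu+a$ almost everywhere, for a constant $a\ge0$. Taking spherical means we get, for almost every $r$,
\[
a+\int\frac{d\nu(z)}{\max\{r,|z|\}}\le\frac Nr .
\]
Hence $a=0$ and $\nu(\R^3)\le N$.
\end{proof}

\section{Uniform estimates and proofs of the main theorems}

The position distribution of a state $\Gamma$ is a plan with density $\rho_\Gamma$ and cost $V_{ee}(\Gamma)$. On $\R^{3n}$ it has the form $\Phi_n^2\,dX$ with $\Phi_n\ge0$. By convexity of the gradient \cite{HO},
\begin{equation}\label{HO}
\int|\nabla\sqrt{\rho_\Gamma}|^2\le\sum_n\int|\nabla\Phi_n|^2\le T(\Gamma).
\end{equation}
In particular $F_\hbar\ge\Co$. We first improve this inequality, and then construct trial states.

\subsection{The inequality from below}

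A plan with finite kinetic energy is spread out, and we lower its cost by exchanging particles between two nearby configurations. The use of mixed second differences of the cost to detect non-optimality goes back to \cite{Pass}; see \cite{NP} for entropic lower bounds with a fixed number of marginals. Here a number of exchanges proportional to $N$ has to be made simultaneously.

\begin{prop}\label{below}
Let $\rho\in H$ and $0<\hbar^2\le R$. Let $P=(\Phi_n^2\,dX)_n$ belong to $\Pi(\rho)$, with $\Phi_n\in H^1$, and set
\[
\mathcal E=\hbar^2\sum_n\int|\nabla\Phi_n|^2+\int c\,dP-\Co(\rho).
\]
Then $\mathcal E\ge\kappa\hbar R^{-3/2}N_R^2/(N+R^3\int\rho^2)$, for a universal $\kappa>0$.
\end{prop}

We may assume $\mathcal E<\infty$. Let $n_Q$ be the number of particles in the cube $Q$. We call $Q$ \emph{crowded} if $n_Q\ge2$, and we let $\mathcal N=\sum_QP(n_Q\ge2)$. The proposition follows from two lemmas.

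\begin{lmm}\label{exchange}
$\hbar R^{-3/2}\mathcal N\le K\mathcal E$.
\end{lmm}

\begin{proof}
Subdivide the cubes $Q$ into cubes of side $t=R/k$, where $k=\lceil7(R/\hbar^2)^{1/4}\rceil$. Then
\begin{equation}\label{tchoice}
t\le R/7,\qquad t^4\le\hbar^2R^3,\qquad t^2/R^3\ge\hbar R^{-3/2}/64 .
\end{equation}
A \emph{box} is a product $\mathcal B=\omega_1\times\dots\times\omega_n$ of small cubes. The numbers $n_Q$ are constant on a box.

Split the cubes $Q$ into eight classes, according to the parities of their coordinates. For each box choose a class containing at least one eighth of the crowded cubes. In each crowded cube of that class choose two distinct particles $i$ and $j(i)$, and let $I=I(\mathcal B)$ be the set of the chosen indices $i$. The particles labelled by $I$ are at mutual distance at least $R$, and the pairs $\{i,j(i)\}$ are disjoint.

Now draw a box $\mathcal B$ with probability $P(\mathcal B)$, and then draw $X$ and $X'$ independently, with law $P(\,\cdot\,|\mathcal B)$. Both have law $P$, and $\E\,\#I\ge\mathcal N/8$. Define
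\[
g_i=\sum_{l\ne i}d_{il},\qquad I^+=\{i\in I\ :\ g_i\ge a_0t^2/R^3\}.
\]

\emph{Step 1: the gain from exchanges.} For $J\subset I$, let $X^J$ and $X'^J$ be obtained by exchanging $x_i$ and $x_i'$ for all $i\in J$. Then, almost surely,
\[
c(X^J)+c(X'^J)-c(X)-c(X')=-\sum_{i\in J,\ l\notin J}d_{il}=-\sum_{i\in J}g_i+2\sum_{i,l\in J,\ i<l}d_{il}.
\]
Let $J$ contain each element of $I^+$ independently with probability $p=a_0/1152$. We have $|x_i'-x_i|\le\sqrt3\,t\le R/4$, so Lemma \ref{dipoles} applies to the indices in $I^+$ with $r_i=R/2$. The mean over $J$ of the right-hand side is therefore at most
\[
(-pa_0+576p^2)\frac{t^2}{R^3}\,\#I^+=-\frac{pa_0}2\,\frac{t^2}{R^3}\,\#I^+ .
\]
Together, $X^J$ and $X'^J$ contain the same points as $X$ and $X'$, and each has the original number of points. So the average of their laws belongs to $\Pi(\rho)$, and its cost is at least $\Co(\rho)$. Hence
\begin{equation}\label{step1}
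\frac{t^2}{R^3}\,\E\,\#I^+\le K\Bigl(\int c\,dP-\Co(\rho)\Bigr).
\end{equation}

\emph{Step 2: many exchanges are profitable.} Fix a box with $P(\mathcal B)>0$, an index $i\in I$ and $j=j(i)$. Freeze all the variables except $(x_i,x_i',x_j,x_j')$, which range over a cube $W\subset\R^{12}$ of side $t$. Write $g_i=b+d_{ij}$, where $b$ does not depend on $x_j,x_j'$.

Exchanging $x_i$ with $x_i'$ changes the signs of both $b$ and $d_{ij}$. Exchanging $x_j$ with $x_j'$ changes the sign of $d_{ij}$ only. Thus $g_i\ge|d_{ij}|$ at one or more points of almost every orbit of the group of order four generated by these two exchanges. The function $|d_{ij}|$ is invariant under this group, so Lemma \ref{median} shows that $W^+=\{g_i\ge a_0t^2/R^3\}$ fills at least one eighth of $W$. By Poincar\'e's inequality,
\[
\int_W\Psi^2\le K\int_{W^+}\Psi^2+Kt^2\int_W|\nabla\Psi|^2\qquad\text{for all }\Psi\in H^1(W).
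\]
Apply this to $\Psi=\Phi_n(X)\Phi_n(X')/\sqrt{P(\mathcal B)}$, whose square is the density of $(X,X')$ on $\mathcal B\times\mathcal B$. Integrate in the frozen variables, and sum over $i\in I$ and over the boxes. Since the pairs $\{i,j(i)\}$ are disjoint, we get
\[
\E\,\#I\le K\,\E\,\#I^++Kt^2\sum_n\int|\nabla\Phi_n|^2 .
\]
Multiply by $t^2/R^3$, and use \eqref{step1} and \eqref{tchoice}.
\end{proof}

\begin{lmm}\label{crowded}
$N_R^2\le K\mathcal N\,\bigl(R\,\mathcal E+R^3\int\rho^2+N\bigr)$.
\end{lmm}

\begin{proof}
By the inequalities of Jensen and Cauchy--Schwarz,
\[
N_R^2\le\Bigl(\sum_Q\E(n_Q-1)_+\Bigr)^2\le\mathcal N\sum_Q\E\,n_Q(n_Q-1).
\]
We use the standard splitting $|x|^{-1}=w_1(x)+w_2(x)$, with $w_1(x)=e^{-|x|/R}/|x|$. The function $w_2$ is of positive type and $w_2(0)=1/R$, so
\[
\E\sum_{i<j}w_2(x_i-x_j)\ge\frac12\iint w_2(x-y)\rho(x)\rho(y)\,dx\,dy-\frac N{2R}.
\]
By \eqref{hartree} we have $\int c\,dP\le D(\rho)+\mathcal E$. Since $\int w_1=4\pi R^2$, subtraction gives
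\[
\E\sum_{i<j}w_1(x_i-x_j)\le\mathcal E+2\pi R^2\int\rho^2+\frac N{2R}.
\]
Finally, $w_1(x-y)\ge1/(KR)$ when $x$ and $y$ lie in the same cube $Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{below}]
If $\mathcal E\le N/R$, combine the two lemmas. If $\mathcal E>N/R$, the claim holds with $\kappa=1$, because $N_R\le N$ and $\hbar R^{-3/2}\le1/R$.
\end{proof}

\subsection{Displacing an optimal configuration}

From now on $P$ is an optimal plan, and $S$, $u$, $\nu$, $e_i$ are as in Proposition \ref{dual}. The following is the key estimate. The parameter $\Lambda$ only serves to keep the radius bounded.

\begin{prop}\label{displace}
For all $\hbar,\Lambda>0$ there is a $1$-Lipschitz function $\eps:\R^3\to(0,\Lambda]$ with the following properties.
\begin{enumerate}
\item[(i)] If $X\in S$, the closed balls with centres $x_i$ and radii $\eps(x_i)/80$ are pairwise disjoint. If $x_i'$ belongs to the $i$-th ball for every $i$, then
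\[
c(X')-\sum_iu(x_i')\le c(X)-\sum_iu(x_i)+K\hbar^2\sum_i\frac1{\eps(x_i)^2}.
\]
\item[(ii)] We have
\[
\hbar^2\int\frac\rho{\eps^2}\le K\Bigl(\hbar N^{1/2}\norm\rho_{2,1}+\hbar^2N^{2/3}\norm\rho_{3,1}\Bigr)+N\Bigl(\frac{2\hbar^2}{\Lambda^2}+\frac\hbar{\Lambda^{3/2}}\Bigr).
\]
\end{enumerate}
\end{prop}

We start from a consequence of \eqref{newton}. If $f=\phi_Y+a$ satisfies $f\ge u$ everywhere and $f(y)\le u(y)+\tau$ at some point $y$, then
\begin{equation}\label{touch}
A_s(f-u)(y)+\sum_{z\in Y}G_s(y-z)\le u(y)-A_su(y)+\tau ,
\end{equation}
and both terms on the left are non-negative. Separating Coulomb particles by superharmonicity in this way is an idea of Lieb, see \cite{RNS}.

The right-hand side of \eqref{touch} is a truncated potential of $\nu$, and for a general measure it is not bounded in terms of the mass. For the dual charge it is, because $u$ is an infimum of potentials of \emph{unit} charges. Set
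\[
m_0=10^{-5},\qquad K_0=20\cdot8^3 .
\]

\begin{lmm}\label{harnack}
If $m:=\nu(B(x,10s))\le m_0$, then $u(x)-A_su(x)\le K_0m/s$.
\end{lmm}

\begin{proof}
For almost every $y$ we have $u(y)-A_{8s}u(y)=G_{8s}*\nu(y)$. By \eqref{Gs}, the mean of this function over $B(x,s)$ is at most
\[
m\cdot\frac{2\pi}5(8s)^2\cdot\frac3{4\pi s^3}\le\frac{20m}s .
\]
So there is $y\in B(x,s)$ with $u(y)-A_{8s}u(y)\le20m/s$. For a small $\tau>0$, choose $f=\phi_Y+a\in\F$ with $f(y)\le u(y)+\tau$, and apply \eqref{touch} with radius $8s$.

Since $20m_0<5/64$, the lower bound in \eqref{Gs} shows that $Y$ has no point in $B(y,4s)$. Thus $f$ is harmonic in a neighbourhood of the closure of $B(x,s)$. As $f-u\ge0$ and $B(x,s)\subset B(y,8s)$, we obtain
\[
u(x)-A_su(x)\le f(x)-A_su(x)=A_s(f-u)(x)\le8^3A_{8s}(f-u)(y)\le8^3\Bigl(\frac{20m}s+\tau\Bigr).
\]
Let $\tau\to0$.
\end{proof}

\begin{lmm}\label{onebody}
Let $X\in S$, and suppose that $m:=\nu(B(x_i,40t))\le m_0$. Then $|x_j-x_i|>2t$ for all $j\ne i$, and
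\[
e_i(y)\le16K_0\,\frac mt\qquad\text{for }|y-x_i|\le t .
\]
\end{lmm}

\begin{proof}
The function $f=\phi_{X_i}-\phi_{X_i}(x_i)+u(x_i)$ satisfies $f-u=e_i\ge0$ and $f(x_i)=u(x_i)$. By \eqref{touch} and Lemma \ref{harnack}, both with $s=4t$,
\[
A_{4t}e_i(x_i)+\sum_{j\ne i}G_{4t}(x_i-x_j)\le\frac{K_0m}{4t}.
\]
Since $K_0m_0<5/8$, the first claim follows from \eqref{Gs}. If $|y-x_i|\le t$, then $f$ is harmonic near the closure of $B(y,t)$, while $u(y)\ge A_tu(y)$. Therefore
\[
e_i(y)\le A_te_i(y)\le4^3A_{4t}e_i(x_i)\le16K_0m/t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{displace}]
We define two critical radii, of the kind used in \cite{Shen}:
\[
\ell(x)=\sup\{r\le\Lambda:\nu(B(x,r))\le m_0\},\qquad b(x)=\sup\{r\le\Lambda:r\,\nu(B(x,r))\le\hbar^2\}.
\]
They are positive because $\nu$ has no atoms, and the suprema are attained because the balls are open. They are $1$-Lipschitz because $B(y,r-|x-y|)\subset B(x,r)$. The map $s\mapsto\min\{s,\hbar^{1/2}s^{3/4}\}$ is $1$-Lipschitz too, and hence so is
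\[
\eps=\min\{b,\ \ell,\ \hbar^{1/2}\ell^{3/4}\}.
\]

(i) Write $\ell_i=\ell(x_i)$ and $\eps_i=\eps(x_i)$. Lemma \ref{onebody} with $t=\ell_i/40$ gives $|x_i-x_j|>\ell_i/20$ for $j\ne i$. So the balls $B(x_i,\ell_i/40)$ are pairwise disjoint, and they contain the closed balls of the statement. By Lemma \ref{dipoles} and the inequality $\eps_i^4\le\hbar^2\ell_i^3$,
\[
\sum_{i<j}d_{ij}\le K\sum_i\frac{\eps_i^2}{\ell_i^3}\le K\sum_i\frac{\hbar^2}{\eps_i^2}.
\]
Next, $\nu(B(x_i,\eps_i))\le\min\{m_0,\hbar^2/\eps_i\}$, so Lemma \ref{onebody} with $t=\eps_i/40$ gives $e_i(x_i')\le K\hbar^2/\eps_i^2$. It remains to note that \eqref{expand} can be written as
\[
c(X')-\sum_iu(x_i')=c(X)-\sum_iu(x_i)+\sum_ie_i(x_i')+\sum_{i<j}d_{ij}.
\]

(ii) If $\ell(x)<\Lambda$, then $m_0\le\ell(x)^3\nu^*(x)$. If $b(x)<\Lambda$, then $\hbar^2\le b(x)^4\nu^*(x)$. Therefore
\[
\frac{\hbar^2}{\eps^2}\le\frac{\hbar^2}{b^2}+\frac{\hbar^2}{\ell^2}+\frac\hbar{\ell^{3/2}}\le K\Bigl(\hbar(\nu^*)^{1/2}+\hbar^2(\nu^*)^{2/3}\Bigr)+\frac{2\hbar^2}{\Lambda^2}+\frac\hbar{\Lambda^{3/2}},
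\]
and Lemma \ref{maximal} concludes the proof.
\end{proof}

\subsection{An approximation procedure for optimal plans}

We now carry out the construction of \cite{BDP,Lewin} with the variable radius $\eps$.

\begin{prop}\label{approx}
Let $\eps$ be as in Proposition \ref{displace}. There is a spinless fermionic state $\Gamma$ with real kernel, which has exactly $N$ particles in the cases {\rm (M)} and {\rm (W)}, such that:
\begin{enumerate}
\item[(i)] $\rho_\Gamma=\rho$;
\item[(ii)] $T(\Gamma)\le\int|\nabla\sqrt\rho|^2+K\int\rho\,\eps^{-2}$;
\item[(iii)] $V_{ee}(\Gamma)\le\Co(\rho)+K\hbar^2\int\rho\,\eps^{-2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a real $\eta\in C_c^\infty(B(0,1))$ with $\int\eta^2=1$. Let $\delta=\eps/200$ and
\[
\chi_z(x)=\delta(x)^{-3/2}\,\eta\Bigl(\frac{z-x}{\delta(x)}\Bigr),\qquad z,x\in\R^3 .
\]
Each $\chi_z$ is Lipschitz and has compact support. With $v=(z-x)/\delta(x)$ we have
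\[
\nabla\chi_z=-\delta^{-5/2}\Bigl(\nabla\eta(v)+\bigl(\tfrac32\eta(v)+v\cdot\nabla\eta(v)\bigr)\nabla\delta\Bigr).
\]
Hence, for almost every $x$,
\begin{equation}\label{windows}
\int\chi_z(x)^2\,dz=1,\qquad\int\chi_z(x)\nabla\chi_z(x)\,dz=0,\qquad\int|\nabla\chi_z(x)|^2\,dz\le\frac K{\eps(x)^2},
\end{equation}
the first identity being true for every $x$. If $\chi_z(x)\chi_z(x')\ne0$, then $200|x-x'|\le\eps(x)+\eps(x')\le2\eps(x)+|x-x'|$. Thus
\begin{equation}\label{range}
\chi_z(x)\chi_z(x')\ne0\quad\Longrightarrow\quad|x-x'|\le\eps(x)/80 .
\end{equation}

We first mollify. Draw $X$ according to $P$, and then draw the points $z_i$ independently, with densities $z\mapsto\chi_z(x_i)^2$. The law $\tilde P$ of $Z=(z_1,\dots,z_n)$ is a plan with density
\[
\tilde\rho(z)=\int\rho(x)\chi_z(x)^2\,dx .
\]
We then go back to $\rho$ with the reversed kernel. For $\tilde\rho(z)>0$ define the normalized orbital
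\[
\psi_z=\frac{\chi_z\sqrt\rho}{\sqrt{\tilde\rho(z)}}\in H^1(\R^3).
\]
Almost surely $X\in S$, $\tilde\rho(z_i)>0$ and $\chi_{z_i}(x_i)\ne0$ for all $i$. By \eqref{range}, $\psi_{z_i}$ is then supported in the $i$-th ball of Proposition \ref{displace}(i). In particular these orbitals have disjoint supports. Their Slater determinant $\Psi_Z$ therefore has kinetic energy $\sum_i\norm{\nabla\psi_{z_i}}_2^2$, and its position distribution is the symmetrization of $\prod_i\psi_{z_i}(x_i')^2\,dX'$. Set
\[
\Gamma=\int|\Psi_Z\rangle\langle\Psi_Z|\,d\tilde P(Z).
\]

If $\tilde\rho(z)=0$, then $\chi_z\sqrt\rho=0$ almost everywhere. By \eqref{windows},
\[
\rho_\Gamma(x)=\int\tilde\rho(z)\psi_z(x)^2\,dz=\rho(x)\int\chi_z(x)^2\,dz=\rho(x),
\]
and
\[
T(\Gamma)=\iint|\nabla(\chi_z\sqrt\rho)|^2\,dx\,dz=\int|\nabla\sqrt\rho|^2+\iint\rho\,|\nabla\chi_z|^2\,dx\,dz .
\]
This proves (i) and (ii).

For (iii), given $(X,Z)$, draw the points $x_i'$ independently with densities $\psi_{z_i}^2$. Then $V_{ee}(\Gamma)=\E\,c(X')$, and Proposition \ref{displace}(i) applies almost surely. The laws of $X$ and $X'$ have the same density $\rho$, and $u\in L^1(\rho)$. So the terms containing $u$ cancel \emph{exactly} when we take expectations, and (iii) follows.
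\end{proof}

\subsection{Constructing wave functions}

For the case (W) we need a wave function with the same position distribution as $\Gamma$. As in the two-electron construction of \cite{BDP}, we use only the two components in which all the spins are equal. We choose them at random and project on the sphere, in the spirit of the averaged projections of Hardt and Lin \cite{HL}.

\begin{prop}\label{wave}
Let $\Gamma$ be a spinless $N$-particle fermionic state with real kernel, with $T(\Gamma)<\infty$ and position distribution $\Phi^2\,dX$. There is an antisymmetric wave function $\psi$ with $q=2$ such that
\[
\sum_{s\in\Z_2^N}|\psi_s|^2=\Phi^2,\qquad T(\psi)\le2T(\Gamma)-\int|\nabla\Phi|^2 .
\]
\end{prop}

\begin{proof}
Write $\Gamma=\sum_k|f_k\rangle\langle f_k|$ with $f_k$ real and antisymmetric. Then $f=(f_k)_k\in H^1(\R^{3N};\ell^2)$ and $|f|=\Phi$. Where $\Phi>0$, set $e=f/\Phi$. For every partial derivative $\partial$ we have $e\perp\partial e$, and
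\[
T(\Gamma)=\int|\nabla\Phi|^2+\int_{\{\Phi>0\}}\Phi^2|\nabla e|^2 .
\]
Let $\xi_k$ be independent standard Gaussian vectors in $\R^4$, and let $\Xi=\sum_k\xi_kf_k$. Almost surely, $\Xi$ is an antisymmetric function in $H^1(\R^{3N};\R^4)$. At almost every point where $\Phi>0$, the vector $v=\Xi/\Phi$ is a standard Gaussian in $\R^4$. The vector $\partial v=\sum_k\xi_k\partial e_k$ is a centred Gaussian with covariance $|\partial e|^2I$, and it is independent of $v$.

For $\tau>0$ let $\pi_\tau(v)=v(|v|^2+\tau^2)^{-1/2}$. Put $\varphi^\tau=\Phi\,\pi_\tau(v)$, with $\varphi^\tau=0$ where $\Phi=0$. This is a Lipschitz function of $(\Phi,\Xi)$, so it belongs to $H^1$. The Hilbert--Schmidt norm of $D\pi_\tau(v)$ is at most $2/|v|$, and $\E|v|^{-2}=1/2$ in $\R^4$. By independence the cross term has mean zero, and
\[
\E|\partial\varphi^\tau|^2=\E\bigl|\pi_\tau(v)\,\partial\Phi+\Phi\,D\pi_\tau(v)\,\partial v\bigr|^2\le|\partial\Phi|^2+2\Phi^2|\partial e|^2 .
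\]
Take $\tau=1/m$. By Fatou's lemma there is a realization for which $\Xi\ne0$ almost everywhere on $\{\Phi>0\}$ and
\[
\liminf_{m\to\infty}\int|\nabla\varphi^{1/m}|^2\le2T(\Gamma)-\int|\nabla\Phi|^2 .
\]
The $L^2$ limit $\varphi=\Phi\,\Xi/|\Xi|$ is then an antisymmetric function in $H^1$. It satisfies the same bound, and $|\varphi|=\Phi$. Set $\psi_{0\dots0}=\varphi_1+i\varphi_2$ and $\psi_{1\dots1}=\varphi_3+i\varphi_4$, and let the other spin components vanish.
\end{proof}

\subsection{Conclusions}

\begin{proof}[Proof of Theorem \ref{upper}]
The first inequality was noted after \eqref{HO}. In the cases (G) and (M), use the state of Proposition \ref{approx} with all the spins equal. It gives
\[
F_\hbar(\rho)\le\Co(\rho)+\hbar^2\int|\nabla\sqrt\rho|^2+K\hbar^2\int\frac\rho{\eps^2}.
\]
In the case (W), apply Proposition \ref{wave} to that state. The density and the interaction energy are unchanged, and $T(\psi)\le2T(\Gamma)-\int|\nabla\sqrt\rho|^2$ by \eqref{HO}. So the same inequality holds with a larger $K$.

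Now insert Proposition \ref{displace}(ii) and let $\Lambda\to\infty$. The statement on bounded densities follows from \eqref{holder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Apply Proposition \ref{below} to the position distribution of any admissible state of finite energy, and use \eqref{HO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gas}]
In the case (G) the functional $\Co-D$ is non-increasing in $\rho$. Indeed, superposing an independent Poisson process of intensity $\rho_2$ on a plan with density $\rho_1$ increases the cost by exactly $D(\rho_1+\rho_2)-D(\rho_1)$.

Let $\rho_L=\theta_L\zeta'$ and $N=\int\rho_L$. Since $\one_{\Omega_{L-2}}\le\theta_L\le\one_{\Omega_{L+2}}$, we have
\begin{equation}\label{sandwich}
(\Co-D)(\one_{\Omega_{L+2}}\zeta')\le(\Co-D)(\rho_L)\le(\Co-D)(\one_{\Omega_{L-2}}\zeta').
\end{equation}
After averaging over $\zeta'$ and dividing by $L^3$, both outer terms converge to $e^\cl(\zeta)$. By \eqref{nueg}, it is enough to estimate $L^{-3}(F_\hbar-\Co)(\rho_L)$ as $L\to\infty$, uniformly in $\zeta'$.

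The cube $\Omega_{L+2}$ is covered by lattice cells of $\zeta'$ of total volume $(1+o(1))L^3$, uniformly in $\zeta'$. Hence
\[
N\le(1+o(1))L^3\,\overline\zeta,\qquad\int\rho_L^2\le(1+o(1))L^3\,\overline{\zeta^2},\qquad\norm{\rho_L}_{p,1}\le(1+o(1))L^{3/p}[\zeta]_p .
\]
The quantities $\overline{\zeta^2}$, $[\zeta]_2$ and $[\zeta]_3$ are finite, by the embedding $H^1\subset L^{6,2}$ applied to $\sqrt\zeta$ times a cutoff function.

The function $\theta_L$ is non-negative and its second derivatives are bounded uniformly in $L$. So $\sqrt{\theta_L}$ is Lipschitz uniformly in $L$, and its gradient vanishes outside a layer covered by $O(L^2)$ cells. It follows that $\rho_L\in H$ and
\[
\int|\nabla\sqrt{\rho_L}|^2\le L^3\Bigl(\,\overline{|\nabla\sqrt\zeta|^2}+o(1)\Bigr).
\]
Theorem \ref{upper} now gives the upper bound.

For the lower bound, choose $R\ge1$, depending only on $\zeta$, such that every $\zeta'$ has mass at least $2$ in every cube of side $R$. Then $N_R\ge(1-o(1))L^3/R^3$ for $\rho_L$, and Theorem \ref{lower} gives the claim with
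\[
\kappa_\zeta=\frac{\kappa\,R^{-15/2}}{\overline\zeta+R^3\,\overline{\zeta^2}}.\qedhere
\]
\end{proof}

\end{document}
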